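\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fB}{\mathfrak{B}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Galois groups and rational curves]{The Galois group of the Tevelev
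problem for low degree hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the maps of a given degree from $\PP^1$ to a smooth hypersurface
which take prescribed general values at general marked points, when finitely
many such maps are expected. We prove that their Galois group is the full
symmetric group. This holds for maps of any degree, and for every smooth
hypersurface of degree $d\geq 3$ whose dimension exceeds a polynomial in $d$.
As a consequence we determine how often the interpolation problem is soluble
over a large finite field.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Suppose that $f$ is a non-singular complex form of degree $d\geq 3$ in $n$
variables, and write $X\subset\PP^{n-1}$ for its zero locus. Our subject is
the problem of passing a parameterised rational curve through as many points
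of $X$ as a dimension count allows. We shall determine the Galois group of
this problem, and then draw an arithmetic consequence.

\subsection{Geometry}

Let $M_e$ be the scheme of degree $e$ morphisms $\PP^1\to X$. Its expected
dimension is
$$
D=(n-d)e+n-2.
$$
Distinct points $t_1,\dots,t_k\in\CC\subset\PP^1$ give rise to a map
$$
\ev:M_e\to X^k,\qquad c\mapsto (c(t_1),\dots,c(t_k)).
$$
We have $\dim X^k=D$ precisely when
\begin{equation}\label{eq:k}
(n-2)(k-1)=(n-d)e.
\end{equation}
For general $t_1,\dots,t_k$, the degree $N$ of $\ev$ is then known as a genus
zero Tevelev degree of $X$. Loops in $X^k$ permute the $N$ points in a general
fibre. The resulting subgroup $G\subset S_N$ is the Galois group of the normal
closure of $\CC(M_e)/\CC(X^k)$. Our main result identifies it.

\begin{theorem}\label{t:main}
Let $d\geq 3$ and $n\geq 2000d^9$. Suppose that $e,k\geq 1$ satisfy
\eqref{eq:k}. Then $G=S_N$ for all $(t_1,\dots,t_k)$ in a non-empty Zariski
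open subset of $\CC^k$.
\end{theorem}

The number $N$ itself is well understood. Its virtual analogue was calculated
by Buch and Pandharipande \cite{BP}, and work of Lian and Pandharipande
\cite{LP} and Lian \cite{Lian} shows that
\begin{equation}\label{eq:N}
N=((d-1)!)^k\,d^{\,d(e-k)+1}
\end{equation}
in our range of $n$, at least when $e$ is large. We shall not use this
formula. Its shape might suggest that a solution is assembled from separate
choices at the $k$ points. Theorem \ref{t:main} shows that the set of
solutions has no structure of this kind.

The systematic study of such groups is due to Harris \cite{Harris}, who
obtained the full symmetric group for the lines on a general hypersurface of
degree $2m-3$ in $\PP^m$, when $m\geq 4$. Hashimoto and Kadets \cite{HK}
treated linear spaces on general complete intersections. They showed that,
with the classical exceptions, the group contains the alternating group.
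Further examples are surveyed in \cite{SY}. In the work on linear spaces one
varies the equations, on which the incidence conditions depend linearly. That
device is unavailable to us, since $X$ is fixed and arbitrary. Nor would it be
enough to vary $X$, since the number of conditions exceeds the number of
coefficients of $f$ when $e$ is large. We are not aware of an earlier
determination of $G$ for hypersurfaces of degree at least $3$.

Part of our argument needs no assumption on the marked points. It also
describes the curves on which the tangent bundle $\cT_X$ is unbalanced.

\begin{theorem}\label{t:all}
Let $d,n,e,k$ be as in Theorem \ref{t:main} and let $t_1,\dots,t_k$ be any
distinct points. Then $\ev$ is dominant and generically finite, and $G$ is
$s$-transitive for every $s\leq\min(4,\deg\ev)$. Moreover,
$$
R=\{c\in M_e: c^*\cT_X\not\cong\cO(k-1)^{n-2}\}
$$
is an irreducible divisor in $M_e$.
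\end{theorem}

For arbitrary smooth $X$ of low degree, the irreducibility and dimension of
$M_e$ were established by Browning and Vishe \cite{BV}; see \cite{HL,Mishra}
for recent developments. Browning and Sawin \cite{BS} bounded the locus on
which $c^*\cT_X$ is far from balanced, by studying pairs formed from a curve
and a vector field along it. We apply that technique to the divisor $R$, where
the bundle can be as close to balanced as possible.

The proof of Theorem \ref{t:main} follows the scheme of Harris \cite{Harris},
in which one shows that $G$ is $2$-transitive and contains a transposition.
Both properties are governed by the subschemes of length $s\leq4$ in the
fibres of $\ev$. Such a subscheme determines a rank $s$ vector bundle on
$\PP^1$. If its summands have comparable degrees, then the results of
\S\ref{s:deg} show that the relevant parameter space is irreducible of the
expected dimension. The main work, in \S\ref{s:bundles}, is to exclude the
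remaining bundles. Since $\ev$ is not proper, we must also show that no curve
degenerates above a general point of $\ev(R)$. This is done in \S\ref{s:mon}.

We have not tried to optimise the lower bound for $n$. Our method relies on
the curves sharing the same marked points, and it says nothing about the
corresponding problem for unparameterised curves.

\subsection{Arithmetic}

Over a finite field the interpolation problem has one solution on average.
Theorem \ref{t:main} gives the whole distribution.

\begin{cor}\label{c:arith}
In the setting of Theorem \ref{t:main}, suppose that $f$ is defined over $\QQ$
and that $(t_1,\dots,t_k)$ is a rational point of the open set. Let
$0\leq j\leq N$. For large primes $p$, the proportion of $x\in X(\FF_p)^k$ for
which $\ev^{-1}(x)$ has exactly $j$ points over $\FF_p$ is
$$
\frac1{j!}\sum_{i=0}^{N-j}\frac{(-1)^i}{i!}+O(p^{-1/2}),
$$
where the implied constant is independent of $p$.
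\end{cor}

In particular, when $N$ and $p$ are large, about $63\%$ of all $k$-tuples can
be interpolated by a degree $e$ morphism over $\FF_p$.

\section{Examples}

Throughout the paper $V_a$ denotes the space of polynomials in $\CC[t]$ of
degree at most $a$, and $\Pi=\prod_{i}(t-t_i)$. We put
$$
Q_a=\{g\in V_a^n: f(g)=0\},
$$
so that $M_a$ is an open subscheme of $\PP(Q_a)$. We first show that the
hypothesis $d\geq3$ cannot be removed.

\begin{lemma}
Let $X$ be a smooth quadric with $n\geq3$, let $e$ be odd and let $k=e+1$.
Then \eqref{eq:k} holds, but $\ev$ is not dominant for general
$t_1,\dots,t_k$.
\end{lemma}

\begin{proof}
Let $\langle\,,\rangle$ be the bilinear form attached to $f$. A curve through
$x_1,\dots,x_k$ is given by $g=\Pi\sum_i\lambda_ix_i/(t-t_i)$, with each
$\lambda_i\neq0$. Taking residues of $f(g)/\Pi^2$, we find that
$$
\sum_{l\neq i}\frac{\langle x_i,x_l\rangle}{t_i-t_l}\lambda_l=0
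\qquad(1\leq i\leq k).
$$
The matrix of this system is skew-symmetric of even size. Its Pfaffian is not
identically zero, as one sees by letting $t_{2i}$ approach $t_{2i-1}$ for each
$i$. Thus there is no solution in general.
\end{proof}

For $d\geq 3$, the same coordinates explain the shape of \eqref{eq:N}, as in
\cite{Lian}. If $g(t_i)=\lambda_ix_i$ and $1\leq j\leq d-1$, then the $j$th
Taylor coefficient of $f(g)$ at $t_i$ is the product of $\lambda_i^{d-j}$ and
a form of degree $j$ in $g$. Once these forms vanish, there remain $d(e-k)+1$
equations of degree $d$. The right hand side of \eqref{eq:N} is the B\'ezout
number of this system.

\section{Degeneration to chains of linear spaces}\label{s:deg}

From now on $d\geq3$ and $n\geq2000d^9$. We shall make repeated use of two
facts. First, if a system of forms depends polynomially on a parameter, then
the dimension of its zero locus is upper semicontinuous. Second, if
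polynomials $P_i$ have degrees at most $d_i\geq1$, then the dimension of their
zero locus is at most that of the zero locus of their parts of degree $d_i$.

\begin{defi}
A sequence of $m$ forms of positive degree on a vector space is \emph{normal}
if the set of common zeros at which the Jacobian has rank less than $m$ has
codimension at least $m+2$.
\end{defi}

A normal sequence cuts out a complete intersection of codimension $m$. This is
normal by Serre's criterion, and hence irreducible, being a cone. The map to
$\CC^m$ defined by the sequence is flat. Normality is an open condition in
families. It is inherited by subsequences, since imposing one more form lowers
the dimension of a cone by at most one. It is therefore also inherited by
linearly independent combinations of the forms of a given degree.

\subsection{Adding one vector}

For $r\geq0$ we put
$$
m_r=\binom{d+r}{r+1}.
$$
Given $w\in\CC^n$ and $v=(v_1,\dots,v_r)\in(\CC^n)^r$, let $\phi_{w,v}(x)$ be
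the list of coefficients of those monomials in
$$
f(w+y_1v_1+\dots+y_rv_r+y_0x)\in\CC[y_0,\dots,y_r]
$$
which are divisible by $y_0$. These are $m_r$ forms of positive degree in $x$.
Let $\fB_r$ be the closed set of $(w,v)$ for which the critical locus of
$\phi_{w,v}:\CC^n\to\CC^{m_r}$ has codimension at most $m_r+1$. It is stable
under scaling $w$, and $\phi_{w,v}$ is a normal sequence when
$(w,v)\notin\fB_r$.

\begin{lemma}\label{l:bad}
We have $\dim\fB_r\leq nr+2m_r$.
\end{lemma}

\begin{proof}
We restrict to a diagonal, as in Birch \cite{Birch}. Fix a non-zero
$\gamma\in\CC^{m_r}$ and consider the cone of $(w,v,x)$ on which
$\nabla_x(\gamma\cdot\phi_{w,v})=0$. When $w=\alpha x$ and $v_l=\beta_lx$, the
gradients of the components of $\phi_{w,v}$ are the coefficients of
$$
y_0(\alpha+\beta_1y_1+\dots+\beta_ry_r+y_0)^{d-1}\nabla f(x).
$$
These involve distinct monomials in $\alpha,\beta_1,\dots,\beta_r$. For
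general $\alpha,\beta_l$, the gradient of $\gamma\cdot\phi_{w,v}$ is therefore
a non-zero multiple of $\nabla f(x)$. Thus our cone meets an $n$-dimensional
linear space only at the origin, and so it has codimension at least $n$.

On varying $[\gamma]\in\PP^{m_r-1}$, we see that the triples $(w,v,x)$ with
$x$ critical form a set of dimension at most $n(r+1)+m_r-1$. Its fibres above
$\fB_r$ have dimension at least $n-m_r-1$, and the lemma follows.
\end{proof}

\subsection{Polynomial vectors}

Let $a_1,\dots,a_r$ be positive integers and let $v_l\in V_{a_l}^n$. For
$w\in\CC^n$ we write
\begin{equation}\label{eq:F}
f\Big(w+\sum_{l=1}^r y_lv_l(t)\Big)
=f(w)+\sum_{1\leq|\mu|\leq d}\ \sum_{0\leq\nu\leq\mu\cdot a}
F_{\mu,\nu}(v;w)\,y^\mu t^\nu.
\end{equation}
Here $F_{\mu,\nu}$ is a form of degree $|\mu|$ in the coefficients of $v$. It
is independent of $w$ when $|\mu|=d$.

\begin{prop}\label{p:normal}
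For $r\geq1$ and $\kappa\geq1$ there is a closed cone
$\Sigma(r,\kappa)\subset\CC^n$, of dimension at most $7r^2\kappa m_r$, with
the following property. If $w\notin\Sigma(r,\kappa)$ and
$\max a_l\leq\kappa\min a_l$, then the forms $F_{\mu,\nu}(\,\cdot\,;w)$ make
up a normal sequence.
\end{prop}

The proof uses the Gr\"obner degeneration of a scroll to a chain of linear
spaces, for which we refer to \cite{Sturmfels} for background. Degeneration to
unions of lines is familiar from \cite{HRS}, and a weighted degeneration also
plays a role in \cite{HL}.

\begin{proof}
Put $\rho=4r^2\kappa m_r+2$. Let $\Sigma(r,\kappa)$ be the closure of the set
of $w$ such that, for some $0\leq i\leq r$, the slice $\{v:(w,v)\in\fB_i\}$ is
non-empty of codimension less than $\rho$ in $(\CC^n)^i$. By Lemma
\ref{l:bad} it has dimension at most $2m_r+\rho\leq7r^2\kappa m_r$. Fix $w$
outside this cone.

Write $v_l=\sum_jv_{l,j}t^j$, and call $(l,j)$ a vertex in row $l$. We order
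the vertices by starting with $(1,0),\dots,(r,0)$ and then listing the rest
according to the size of $j/a_l$, breaking ties arbitrarily. Let $\pi(p)$ be
the position of the vertex $p$. Let $\Delta(p)$ consist of the last vertex
before $p$ in each row that has such a vertex.

For a multi-index $c=(c_p)$, let $G_c$ be the coefficient of
$\prod z_p^{c_p}$ in $f(w+\sum_pz_pv_p)$. Then $F_{\mu,\nu}$ is the sum of the
$G_c$ for which $\sum_jc_{l,j}=\mu_l$ for each $l$ and
$\sum_{l,j}jc_{l,j}=\nu$. Give $v_{l,j}$ the weight
$\sum_{1\leq i\leq j}\pi(l,i)$, and put $n_{l,j}=\sum_{i\geq j}c_{l,i}$ for
$j\geq1$. Then $G_c$ has weight $\sum_p\pi(p)n_p$, where
$$
0\leq n_{l,j}\leq\mu_l,\qquad\sum_{l,j}n_{l,j}=\nu.
$$
For given $(\mu,\nu)$ there is a unique $c$ of least weight, found by making
the $n_p$ as large as possible in order. The multi-indices arising in this way
are exactly those with $1\leq|c|\leq d$ which are supported on
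$\Delta(p)\cup\{p\}$, where $p$ is the last vertex in the support. Scaling the
variables according to their weights therefore degenerates our sequence to
\begin{equation}\label{eq:chain}
\phi_{w,v_{\Delta(p)}}(v_p),\qquad\text{for $p$ a vertex}.
\end{equation}
It suffices to prove that this sequence is normal.

Let $C$ be its zero locus and let $D_0=\sum_p(n-m_{|\Delta(p)|})$ be the
expected dimension. For a set $P$ of vertices, let $C_P\subset C$ be the locus
on which $(w,v_{\Delta(p)})\in\fB_{|\Delta(p)|}$ precisely when $p\in P$. The
Jacobian of \eqref{eq:chain} is block triangular. If its rank drops at a point
of $C_\emptyset$, then some $v_p$ is critical for $\phi_{w,v_{\Delta(p)}}$.
Choosing the vectors in order, we see that such points form a set of dimension
at most $D_0-2$.

Now suppose that $P$ and $C_P$ are non-empty. Then $\Delta(p)\neq\emptyset$
for $p\in P$, since $w\notin\fB_0$. If $(l,j)\in\Delta(l',j')$, then either
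$j'=0$ or $j/a_l\leq j'/a_{l'}\leq(j+1)/a_l$. Hence each vertex belongs to at
most $r(\kappa+2)$ of the sets $\Delta(p)$, and each of these sets meets at
most $3r^2\kappa$ of them. We can thus choose $P'\subset P$ with
$|P|\leq3r^2\kappa|P'|$, such that the sets $\Delta(p)$ for $p\in P'$ are
disjoint. Let $U$ be their union. The vectors $(v_p)_{p\in U}$ lie in a set of
codimension at least $\rho|P'|$. Choose these first and then the remaining
vectors in order, discarding the equations attached to $U\cup P$. This gives
$$
\dim C_P\leq D_0+m_r(|U|+|P|)-\rho|P'|
\leq D_0+\big(m_r(r+3r^2\kappa)-\rho\big)|P'|\leq D_0-2,
$$
as required.
\end{proof}

Taking $r=\kappa=1$ and $|\mu|=d$, we see that $Q_a$ is irreducible and
normal, with
\begin{equation}\label{eq:Q}
\dim Q_a=(n-d)a+n-1.
\end{equation}
This is also clear when $a=0$. In particular $M_e$ is irreducible and normal
of dimension $D$. We need one further estimate, in which no vectors are
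excluded. It concerns the system of equations studied in \cite{BS}.

\begin{lemma}\label{l:tangent}
Let $h\in\CC[t]^n$ be non-zero. Then $\{g\in Q_e:h\cdot\nabla f(g)=0\}$ has
codimension at least $e/2-d$ in $Q_e$.
\end{lemma}

\begin{proof}
After translating $t$ we may assume that $w=h(0)\neq0$. Replacing $h(t)$ by
$h(\eta t)$ does not alter the dimension when $\eta\neq0$, and so it is enough
to treat $h=w$. The form $J=w\cdot\nabla f$ is non-zero of degree $d-1$, whence
$\{f=J=0\}\subset\CC^n$ has dimension $n-2$.

Write $g=\sum v_jt^j$ and apply the degeneration in the previous proof, with
$r=1$. In the limit, $f$ vanishes on the span of $v_{j-1}$ and $v_j$, and
$J(v_j)=0$, for every $j$. Put $m=\lfloor e/2\rfloor$ and stratify according
to the set $P$ of $i\in[1,m]$ for which $(v_{2i-2},v_{2i})\in\fB_1$. We can
find at least $|P|/2$ disjoint pairs among these. By Lemma \ref{l:bad}, the
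vectors of even index lie in a set of dimension at most
$$
(n-2)(m+1)-(n-2m_1-4)|P|/2.
$$
For $i\notin P$ the vector $v_{2i-1}$ satisfies $2d-1$ equations from a normal
sequence. Since $n-2m_1-4\geq2(2d-1)$, the total dimension is at most
$$
(n-2)(m+1)+(n-2d+1)m+n(e-2m).
$$
This is less than $\dim Q_e$ by $(2d+1)m-de+1\geq e/2-d$.
\end{proof}

\section{Finite subschemes and vector bundles}\label{s:bundles}

Assume henceforth that \eqref{eq:k} holds. Then $e-k+1=e(d-2)/(n-2)$ is a
positive integer, so that
$$
e/2\leq k\leq e,\qquad e\geq n/d.
$$
We put $\kappa_0=1000m_3$. Since $m_3\leq5d^4/27$ and $m_4\leq7d^5/81$, we
have
\begin{equation}\label{eq:constants}
112\kappa_0m_4<n,\qquad e\geq10\kappa_0.
\end{equation}
The purpose of this section is to prove the following result, in which
$t_1,\dots,t_k$ are arbitrary distinct points and fibres are scheme-theoretic.

\begin{prop}\label{p:key}
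Let $\cA$ be a quotient of $\CC[z]$ of dimension $s\leq4$, with $\ell\geq 1$
maximal ideals. Let $S\subset M_e^\ell$ be closed and irreducible, and assume
that each of its projections to $M_e$ has codimension at most $1$. Suppose
that a general point of $S$ is the ordered support of a closed immersion from
$\Spec\cA$ to a fibre of $\ev$. Then
$$
\dim S\leq D-\dim\Aut(\cA),
$$
and equality holds for at most one such $S$.
\end{prop}

\subsection{The bundle attached to a subscheme}

An $\cA$-point of $M_e$ is represented by a vector $g\in(\cA\otimes V_e)^n$
with $f(g)=0$, which is unique up to $\cA^\times$. Let $Y_\cA$ be the set of
$g$ that represent closed immersions into a fibre of $\ev$. For such $g$ we
have $g(t_i)=\lambda_ix_i$, with $\lambda_i\in\cA^\times$ and
$x_i\in\CC^n\setminus\{0\}$. Thus $g$ determines a point
$$
\lambda\in\Lambda=(\cA^\times/\CC^\times)^k.
$$
Note that $\Lambda$ is irreducible of dimension $(s-1)k$.

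For $\lambda\in\Lambda$, let $E_\lambda\subset\cA\otimes\cO(e)$ be the sheaf
of sections $\sigma$ such that $\sigma(t_i)\in\CC\lambda_i$ for all $i$. It
has degree $se-(s-1)k$, and it contains $\Pi\cdot\cA\otimes\cO(e-k)$. Hence
$$
E_\lambda\cong\bigoplus_{l=1}^s\cO(a_l),\qquad
e\geq a_1\geq\dots\geq a_s\geq e-k\geq0.
$$
The mean of the $a_l$ is
$$
\bar a_s=e-k+k/s\geq e/s.
$$
A splitting gives $\beta_1,\dots,\beta_s\in\cA[t]$ such that
$H^0(E_\lambda)=\bigoplus V_{a_l}\beta_l$. Any $g\in H^0(E_\lambda)^n$ is then
uniquely of the form $\sum\beta_lu_l$, with $u_l\in V_{a_l}^n$.

Put $j=a_s-e+k$. The projection $E_\lambda\to\cO(a_s)$ restricts on
$\Pi\cdot\cA\otimes\cO(e-k)$ to a non-zero element $A\in\cA^\vee\otimes V_j$,
and we have
\begin{equation}\label{eq:A}
A(g)=\Pi u_s.
\end{equation}

\begin{lemma}\label{l:strata}
The set of $\lambda$ with $a_s=e-k+j$ has codimension at least $k-s(j+1)$ in
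$\Lambda$.
\end{lemma}

\begin{proof}
Since $\sigma\mapsto A(\sigma)/\Pi$ is regular on $E_\lambda$, the functional
$A(t_i)$ annihilates $\lambda_i$. Suppose that $A$ vanishes at exactly $q$ of
the points $t_i$. Then $A$ depends on at most $s(j+1-q)$ parameters, and it
confines $k-q$ of the $\lambda_i$ to hyperplanes. The codimension is at least
$k-q-s(j+1-q)\geq k-s(j+1)$.
\end{proof}

Let $F_\mu(u)\in V_{\mu\cdot a}$ be the coefficient of $y^\mu$ in
$f(\sum y_lu_l)$. Then $f(g)=\Psi(F(u))$, where $\Psi$ is the linear map
$$
H^0(\Sym^dE_\lambda)=\bigoplus_{|\mu|=d}V_{\mu\cdot a}\longrightarrow
W_\lambda,\qquad (F_\mu)\mapsto\sum_\mu\beta^\mu F_\mu,
$$
and
$$
W_\lambda=\{\sigma\in\cA\otimes V_{de}:
\sigma(t_i)\in\CC\lambda_i^d\text{ for all }i\}.
$$
We claim that $\Psi$ is surjective. Its image contains every product of $d$
elements of $H^0(E_\lambda)$. Now $H^0(E_\lambda)$ contains
$\Pi\cdot\cA\otimes V_{e-k}$ and maps onto $\bigoplus\CC\lambda_i$. It
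therefore generates $\cA\otimes V_e$ as an $\cA$-module. It follows that the
image of $\Psi$ contains $\Pi\cdot\cA\otimes V_{de-k}$ and maps onto
$\bigoplus\CC\lambda_i^d$, which proves the claim.

The expected dimension of $Z_\lambda=\{g\in H^0(E_\lambda)^n:f(g)=0\}$ is thus
$$
z_s=n\big(s(e+1)-(s-1)k\big)-\big(s(de+1)-(s-1)k\big).
$$
Since $k(n-2)=D$, we have
\begin{equation}\label{eq:total}
z_s+\dim\Lambda=s(D+1)-(s-1)k(n-2)=D+s.
\end{equation}
Let $\Lambda^\circ$ be the open set on which $a_s\geq e/\kappa_0$, and let
$Z^\circ$ be the variety of pairs $(\lambda,g)$ with
$\lambda\in\Lambda^\circ$ and $g\in Z_\lambda$.

\begin{lemma}\label{l:main-part}
The variety $Z^\circ$ is irreducible of dimension $D+s$, and
$\dim Z_\lambda=z_s$ for every $\lambda\in\Lambda^\circ$.
\end{lemma}

\begin{proof}
Lemma \ref{l:strata} shows that $\Lambda^\circ\neq\emptyset$, and
\eqref{eq:constants} shows that $\Sigma(s,\kappa_0)\neq\CC^n$. By Proposition
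\ref{p:normal}, the coefficients of $F(u)$ form a normal sequence when
$\lambda\in\Lambda^\circ$. Hence $Z_\lambda$ is irreducible of dimension
$z_s$. Locally, $Z^\circ$ is cut out by $\dim W_\lambda$ equations in a vector
bundle over $\Lambda^\circ$. Each component therefore has dimension at least
$D+s$, and so it contains the general fibre.
\end{proof}

\subsection{Excluding a small summand}

We call an irreducible constructible set $Y\subset Y_\cA$ \emph{large} if it
is stable under $\cA^\times$ and its reduction modulo each maximal ideal of
$\cA$ has codimension at most $1$ in $Q_e$. Since $\cA^\times$ acts freely, a
large set satisfies
\begin{equation}\label{eq:large}
\dim Y\geq D+s-1.
\end{equation}

\begin{lemma}\label{l:balanced}
At a general point of a large set we have
$$
\bar a_s-2\leq a_s\leq a_1\leq\bar a_s+2(s-1).
$$
\end{lemma}

\begin{proof}
It is enough to show that $a_s\geq e/\kappa_0$ at a general point of $Y$.
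Indeed, Lemma \ref{l:main-part} and \eqref{eq:large} then show that the image
of $Y$ in $\Lambda$ has codimension at most $1$. Lemma \ref{l:strata} gives
the lower bound, and the upper bound follows from the value of $\sum a_l$.

We argue by induction, the case $s=1$ being trivial. Let $s\geq2$, and suppose
that $a_s=b<e/\kappa_0$ at a general point of $Y$. By \eqref{eq:constants} we
have
\begin{equation}\label{eq:b}
253m_3(b+1)<e/3-2.
\end{equation}

The algebra $\cA$ has finitely many one-dimensional ideals. Let $\CC\iota$ be
any one of them, and use a prime to denote reduction modulo $\iota$. The image
$Y'\subset Y_{\cA'}$ of $Y$ is large. Writing $E=E_\lambda$ and
$E'=E_{\lambda'}$, we have an exact sequence
$$
0\to\cO(e-k)\xrightarrow{\ \Pi\iota\ }E\to E'\to0.
$$
By the inductive hypothesis, the degrees of the summands of $E'$ lie in
$[\bar a_{s-1}-2,\bar a_{s-1}+4]$, where $\bar a_{s-1}\geq e/3$. This has two
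consequences. First, there is no non-zero map $E'\to\cO(b)$, and so
\begin{equation}\label{eq:iota}
A(\iota)\neq0\quad\text{for every one-dimensional ideal }\CC\iota.
\end{equation}
Second, $a_1\leq\bar a_{s-1}+4$. Since $\deg E\geq\deg E'$, this gives
$$
a_{s-1}\geq(s-1)\bar a_{s-1}-b-(s-2)(\bar a_{s-1}+4)\geq e/3-b-8\geq e/4.
$$
In particular $A$ and $h=u_s\in V_b^n$ are determined by $g$, up to a common
scalar. Put $\Sigma=\Sigma(s-1,4)$, so that $\dim\Sigma\leq252m_3$. One of the
following two cases holds on a dense subset of $Y$.

\smallskip
\emph{Case 1: we have $h(t_0)\notin\Sigma$ for some $t_0\in\CC$.}
Fix $\lambda$, a splitting, $h$ and $t_0$. Expand each $F_\mu(u)$ in powers of
$t-t_0$. Let $I$ index the coefficients of $(t-t_0)^\nu$ in $F_\mu$ for which
$$
\mu_s<d,\qquad\nu\leq\mu_1a_1+\dots+\mu_{s-1}a_{s-1}.
$$
These are forms in $v=(u_1,\dots,u_{s-1})$. Rescaling $t-t_0$ degenerates them
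to the forms in \eqref{eq:F} with $w=h(t_0)$. By Proposition \ref{p:normal}
they make up a normal sequence, and so they define a flat map to $\CC^I$. The
number of coefficients omitted is
$$
1+b\sum_{|\mu|=d}\mu_s=1+bm_{s-1}\leq1+bm_3.
$$
The projection of $\ker\Psi$ to $\CC^I$ therefore has codimension at least
$\dim W_\lambda-1-bm_3$. The same is then true of the set of $v$ for which
$f(g)=0$.

We now vary $h$ and $\lambda$. By Lemma \ref{l:strata}, \eqref{eq:total} and
\eqref{eq:b}, we obtain
$$
\dim Y\leq D+s+1+bm_3-\big(k-4(b+1)\big)<D+s-1.
$$
This contradicts \eqref{eq:large}.

\smallskip
\emph{Case 2: we have $h(t_0)\in\Sigma$ for all $t_0\in\CC$.}
Since $h$ is determined by $b+1$ of its values, the pairs $(A,h)$ lie in a set
of dimension at most
$$
4(b+1)+252m_3(b+1)\leq253m_3(b+1).
$$
Fix one ideal $\CC\iota$. We claim that, for fixed $\lambda'$, $A$ and $h$,
the possible $g'$ form a set of dimension at most $z_{s-1}-(e/3-1)$. By
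\eqref{eq:total} and \eqref{eq:b} this gives $\dim Y'<D+s-2$, which
contradicts \eqref{eq:large} for $Y'$.

Suppose first that $s=2$. We write $g=(g_1,g_2)$ if $\cA=\CC\times\CC$, and
$g=g_1+zg_2$ if $\cA=\CC[z]/(z^2)$, with $g'=g_1$ in each case. Then
\eqref{eq:A} reads
$$
A_1g_1+A_2g_2=\Pi h,
$$
where $A_2\neq0$ by \eqref{eq:iota}. If $h=0$, then $g_2$ is a multiple of
$g_1$ over $\CC(t)$. The multiplier is constant, since $g_1$ defines a
morphism of degree $e$. This is impossible for a closed immersion, and so
$h\neq0$.

When $\cA=\CC[z]/(z^2)$ we have $g_2\cdot\nabla f(g_1)=0$. Hence
$h\cdot\nabla f(g_1)=0$, by Euler's identity. When $\cA=\CC\times\CC$ we also
have $A_1\neq0$, and
$$
f(\Pi h-A_1g_1)-(-A_1)^df(g_1)=0.
$$
This equation has degree at most $d-1$ in $g_1$, and its part of degree $d-1$
is $(-A_1)^{d-1}\Pi\,h\cdot\nabla f(g_1)$. In both cases the claim follows
from Lemma \ref{l:tangent}.

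Now let $s\geq3$. Put $K=\CC(t)$ and let $H\subset\cA_K$ be the kernel of $A$.
By \eqref{eq:iota}, this hyperplane contains no non-zero ideal. In particular
it is not a maximal ideal, and so it contains a unit $\epsilon$. We assert
that products of two elements of $H$ span $\cA_K$. If not, they span
$\epsilon H$, and $H_1=\epsilon^{-1}H$ is a subalgebra of codimension $1$. The
annihilator in $H_1$ of $\cA_K/H_1$ is then an ideal of $\cA_K$ of dimension
$s-2>0$. It is contained in $\epsilon H_1=H$, which is a contradiction.

Let $\theta:\cA'_K\to H$ be the inverse of reduction modulo $\iota$. Then
$$
g=\theta(g')+\iota\,\Pi h/A(\iota).
$$
Viewed as an equation in $g'$, the condition $f(g)=0$ has degree $d$ part
$f(\theta(g'))$. Writing $g'=\sum\beta_l'u_l'$, this is equal to
$\Theta(F(u'))$, where
$$
\Theta:H^0(\Sym^dE')\to\cA_K,\qquad
\sigma_1\cdots\sigma_d\mapsto\theta(\sigma_1)\cdots\theta(\sigma_d).
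$$
The reduction of $\Theta$ modulo $\iota$ is the map $\Psi'$ attached to $E'$.
The coefficients of $F(u')$ form a normal sequence, since $\lambda'$ lies in
the open set of Lemma \ref{l:main-part}. Thus it suffices to prove that
$\rank\Theta\geq\rank\Psi'+e/3-1$. Equivalently, the image of $\Theta$ should
meet $K\iota$ in a space of dimension at least $e/3-1$ over $\CC$.

Let $(\omega_p)$ be a basis of $\cA'$ over $\CC$. By our assertion we can
write $\iota=\sum\gamma_{pq}\theta(\omega_p)\theta(\omega_q)$, with
$\gamma_{pq}\in K$. Then $\sum\gamma_{pq}\omega_p\omega_q=0$ in $\cA'_K$. The
space of such relations is defined over $\CC$, and so there are constants
$\gamma_{pq}\in\CC$ for which
$$
\sum_{p,q}\gamma_{pq}\theta(\omega_p)\theta(\omega_q)\in K^\times\iota.
$$
Since $H$ contains a unit, we have $\theta(\beta'_l)\iota\neq0$ for some $l$.
Recall that $\Pi\omega_p\in H^0(E')$ and that $d\geq3$. For any
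$P\in V_{a_l'}$ the element
$$
P\cdot(\beta_l')^{d-2}\sum_{p,q}\gamma_{pq}(\Pi\omega_p)(\Pi\omega_q)
\in H^0(\Sym^dE')
$$
is sent by $\Theta$ to $P$ times a fixed non-zero element of $K\iota$. Since
$a_l'+1\geq e/3-1$, this proves the claim, and with it the lemma.
\end{proof}

\subsection{Deduction of Proposition \ref{p:key}}

The connected group $\cA^\times\rtimes\Aut(\cA)^\circ$ acts freely on $Y_\cA$
and does not change the ordered support. Let $Y$ be an irreducible component
of the preimage of $S$ in $Y_\cA$ that dominates $S$. Then $Y$ is stable under
this group. It is therefore large, and
$$
\dim Y\geq\dim S+s+\dim\Aut(\cA).
$$
By Lemma \ref{l:balanced}, a dense subset of $Y$ lies in $Z^\circ$. The
required inequality now follows from Lemma \ref{l:main-part}. If equality
holds then this subset is dense in $Z^\circ$, which determines $S$.

\section{Monodromy}\label{s:mon}

\subsection{Deduction of Theorem \ref{t:all}}

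Suppose that the general non-empty fibre of $\ev$ has dimension $\delta>0$. By
generic flatness, $M_e\times_{X^k}M_e$ has a component of dimension $D+\delta$
that dominates both factors. This contradicts Proposition \ref{p:key} for
$\cA=\CC^2$. Thus $\ev$ is generically finite, and it is dominant since
$\dim X^k=D$.

For $s\leq4$, the orbits of $G$ on $s$-tuples of distinct points correspond to
the components of the $s$-fold fibre product, with the diagonals removed, that
dominate $X^k$. Each such component has dimension $D$ and dominates every
factor. Taking $\cA=\CC^s$ in Proposition \ref{p:key}, we see that there is at
most one.

The bundle $c^*\cT_X(-k)$ has Euler characteristic zero, by \eqref{eq:k}.
Hence $R$ is the locus on which $H^0(c^*\cT_X(-k))\neq0$, and locally it is
the zero set of a determinant. This cohomology group is the tangent space at
$c$ to the fibre of $\ev$. Since $\ev$ is generically \'etale, we have
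$R\neq M_e$. On the other hand $X$ contains a line, and any degree $e$ cover
of it belongs to $R$, because $c^*\cT_X$ then contains $\cO(2e)$. Thus $R$ is
non-empty of pure dimension $D-1$. Each of its components gives equality in
Proposition \ref{p:key} for $\cA=\CC[z]/(z^2)$, and so $R$ is irreducible.

\subsection{Ramification}

Let $B\subset X^k$ be the closure of $\ev(R)$.

\begin{lemma}\label{l:simple}
The set $B$ is a prime divisor, the map $R\to B$ is birational, and $\ev$ has
ramification index $2$ along $R$.
\end{lemma}

\begin{proof}
The automorphism group of $\CC[z]/(z^3)$ has dimension $2$. By Proposition
\ref{p:key}, a general point of $R$ does not support a subscheme of this type
in its fibre. In particular $R\to B$ is generically finite, so that $B$ is a
divisor. Since $M_e$ is normal, near a general point of $R$ the map $\ev$
takes the form $(z_1^r,z_2,\dots,z_D)$ in analytic coordinates. We have
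$r\geq2$ because the fibre is not reduced, and $r\leq2$ by what we have just
seen.

If $R\to B$ had degree at least $2$, then pairs of distinct points in its
fibres would give a set $S$ of dimension $D-1$ for the algebra
$\CC[z]/(z^2(z-1)^2)$. This again contradicts Proposition \ref{p:key}, since
the automorphism group has dimension $2$.
\end{proof}

\subsection{Degenerate curves}

For $x\in X$, let $C_x$ be the set of $y\in X$ such that $f$ vanishes on the
span of $x$ and $y$. It lies in the tangent hyperplane at $x$, whence
$\dim C_x\leq n-3$. If $x\notin\PP(\fB_0)$, then $C_x$ is cut out by a normal
sequence of $d$ forms, and so it is irreducible of dimension $n-d-1$. We
recall from Lemma \ref{l:bad} that $\dim\fB_0\leq2d$.

For $1\leq i\leq k$, let $B_i\subset X^k$ be the closure of the set of tuples
with
$$
x_l=c(t_l)\ \ (l\neq i),\qquad x_i\in C_{c(t_i)},
$$
for some $c\in M_{e-1}$ such that $c(t_i)\notin\PP(\fB_0)$. By \eqref{eq:Q},
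the pairs $(c,x_i)$ form a flat family with irreducible base and fibres, of
total dimension $D-1$. Thus $B_i$ is irreducible or empty, and
$\dim B_i\leq D-1$.

Let $v$ be a discrete valuation of $\CC(M_e)$ lying above a prime divisor
$B'\subset X^k$. Scale the generic vector $g\in Q_e$ so that its coefficients
have minimum valuation zero. Write $g(t_i)=\lambda_ix_i$, where $\lambda_i$ is
a scalar and the coordinates of $x_i$ have minimum valuation zero. If $v$ has
a centre on $M_e$, then $v(\lambda_i)=0$ for all $i$.

\begin{lemma}\label{l:boundary}
If $v$ has no centre on $M_e$, then $v(\lambda_i)>0$ for exactly one $i$, and
$B'=B_i$.
\end{lemma}

\begin{proof}
The reduction of $g$ has the form $Pg_0$, where $g_0$ defines a morphism of
degree $e_0=e-p$, with $p\geq1$, and $P\neq0$ has degree at most $p$. The
reductions $\bar x_i$ give the generic point of $B'$.

If $P(t_i)\neq0$, then $v(\lambda_i)=0$ and $\bar x_i=g_0(t_i)$ as points of
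$X$. If $P(t_i)=0$, then $v(\lambda_i)>0$. Reducing the identity
$f(g(t_i+\lambda_iy)/\lambda_i)=0$, we then find that
$$
f\big(\bar x_i+yP'(t_i)g_0(t_i)\big)=0
$$
identically in $y$. Hence $\bar x_i\in C_{g_0(t_i)}$ whenever $t_i$ is a
simple root of $P$.

Suppose that $p_1$ of the $t_i$ are simple roots and that $p_2$ are multiple
roots, so that $p_3=p-p_1-2p_2\geq0$. Suppose that $g_0(t_i)\in\fB_0$ for
exactly $q$ of the simple roots, and put $q_0=\min(q,e_0+1)$. Fix the values
of $g_0$ at $q_0$ of these points. If $q_0\leq e_0$, then on passing to
leading forms we see that the remaining choices have dimension at most
$\dim Q_{e_0-q_0}$. If $q_0=e_0+1$, then $g_0$ is determined. In either case
the morphism $g_0$ lies in a family of dimension at most
$$
(n-d)e_0+n-2-(n-3d)q_0.
$$
Allowing for the choice of $\bar x_i$ at the roots of $P$, we deduce that
\begin{equation}\label{eq:boundary}
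\dim B'\leq D-p_1-(n-2d+2)p_2-(n-d)p_3-\big((n-3d)q_0-(d-2)q\big).
\end{equation}

Assume that $q>0$, so that $p_1\geq1$. Since $\dim B'=D-1$, we must have
$(d-2)q\geq(n-3d)q_0$. This forces $q_0=e_0+1$ and $q\geq(2d+2)q_0$. But then
$g_0$ depends on at most $2dq_0$ parameters, and it confines $q$ of the points
$\bar x_i$ to hyperplane sections of $X$. Thus
$\dim B'\leq2dq_0+D-q\leq D-2$, which is absurd.

Hence $q=0$, and \eqref{eq:boundary} gives $p=p_1=1$. If $t_i$ is the root of
$P$, then $B'\subset B_i$. Equality follows on comparing dimensions.
\end{proof}

\begin{lemma}\label{l:distinct}
The sets $B_1$ and $B_2$ are not both equal to $B$.
\end{lemma}

\begin{proof}
Suppose that they are. Fix a non-zero linear form $L$ and let
$H_i\subset X^k$ be the divisor $L(x_i)=0$. Consider the norm, from $\CC(M_e)$
to $\CC(X^k)$, of the function
$$
\frac{L(g(t_1))}{L(g(t_2))}=\frac{\lambda_1}{\lambda_2}\cdot
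\frac{L(x_1)}{L(x_2)}.
$$
By Lemma \ref{l:boundary}, the divisor of this norm is $mB+N(H_1-H_2)$, for
some integer $m$. For $i=1,2$, take a general complete intersection curve
$\Gamma_i$ in the $i$th factor, with the other coordinates fixed at general
points. Then $B\cdot\Gamma_i\geq0$. Intersecting our principal divisor with
$\Gamma_1$ gives $m<0$, whereas intersecting it with $\Gamma_2$ gives $m>0$.
\end{proof}

\subsection{Deduction of Theorem \ref{t:main}}

Let $K_0\subset\CC$ be a countable algebraically closed field over which $f$
is defined. The equality $G=S_N$ says that the variety of orderings of a
general fibre of $\ev$ is geometrically irreducible. This property spreads out
from the generic point of the space of $(t_1,\dots,t_k)$. We may therefore
assume that $t_1,\dots,t_k$ are algebraically independent over $K_0$.

The sets $R$ and $\fB_0$ are defined over $K_0$ and do not depend on the
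$t_i$. Every permutation of the $t_i$ extends to an automorphism of $\CC$ over
$K_0$. Applying such an automorphism and relabelling the factors of $X^k$, we
see that if $B=B_i$ for one $i$, then $B=B_i$ for every $i$. Lemma
\ref{l:distinct} therefore shows that $B\neq B_i$ for all $i$.

It now follows from Lemma \ref{l:boundary} that every valuation of $\CC(M_e)$
above $B$ has a centre on $M_e$. The centre dominates $B$, and so it is a
prime divisor. Since $M_e$ is normal, the valuation is the order of vanishing
along this divisor. It is unramified unless the divisor is $R$. In that case
it has ramification index $2$ and residue degree $1$, by Lemma \ref{l:simple}.
Hence a small loop around a general point of $B$ acts as a transposition.
Since $G$ is $2$-transitive by Theorem \ref{t:all}, it contains every
transposition, and $G=S_N$.

\subsection{Deduction of Corollary \ref{c:arith}}

Choose a dense open set $U\subset X^k$, defined over $\QQ$, above which $\ev$
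is finite \'etale. The orderings of the fibres form an $S_N$-torsor over $U$,
which is geometrically irreducible by Theorem \ref{t:main}. These properties
persist modulo all large primes $p$. The Lang--Weil estimate \cite{LW} states
that a geometrically irreducible variety of dimension $D$ and bounded degree
has $p^D+O(p^{D-1/2})$ points over $\FF_p$. On applying it to the twists of
the torsor, we find that the Frobenius classes of the points of $U(\FF_p)$ are
equidistributed in $S_N$, with error $O(p^{-1/2})$. The complement of $U$ has
$O(p^{D-1})$ points. Finally, the $\FF_p$-points of a fibre are the fixed
points of Frobenius, and the main term in the corollary is the proportion of
permutations with exactly $j$ fixed points.

\end{document}
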